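\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\comp}{\mathrm{comp}}
\newcommand{\WR}{\mathrm{WR}}
\newcommand{\tN}{\widetilde N}

\title{The Power of Separating Scales:\\
A Dynamic Approximation Scheme for the Steiner Tree\\
in Planar and Minor-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a fixed $n$-vertex graph with positive real edge weights, in which terminals are added and removed, and the task of maintaining a near-optimal Steiner tree. For planar graphs, \L{}\k{a}cki, O\'cwieja, Pilipczuk, Sankowski and Zych obtained ratio $2+\eps$ with $\tilde O(\sqrt n\log D)$ update time, where $D$ is the stretch of the metric, and ratio $4+\eps$ with polylogarithmic update time. They asked whether ratio $1+\eps$ is possible.

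We show that it is, in polylogarithmic time and in every graph class that excludes a minor. For fixed $h$ and $\eps$, after polynomial preprocessing of a $K_h$-minor-free graph, our deterministic algorithm maintains a $(1+\eps)$-approximate Steiner tree in $O(\log^6 n)$ amortized time per terminal addition or removal. The bound does not depend on the edge weights.

The algorithm splits the problem into independent subproblems, one for each window of distance scales. A single update has little effect on each subproblem, so the subproblems can be re-solved lazily. The main building block is an oracle that solves a subproblem in time nearly linear in its number of terminals, whatever the size of the graph.
\end{abstract}

\tableofcontents

\section{Introduction}

Think of a live broadcast whose viewers come and go, while the network that carries it stays the same. The operator wants the distribution tree to be almost as cheap as possible at every moment, and cannot afford to reconsider the whole audience whenever one viewer leaves. Formally, we are given a graph $G$ with $n$ vertices and positive edge weights. Vertices enter and leave a set $S$ of \emph{terminals}, one at a time, and we have to keep a light tree that connects $S$.

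The model goes back to Imase and Waxman~\cite{IW}, who counted the changes made to the tree. The first algorithms with sublinear update time are due to \L{}\k{a}cki, O\'cwieja, Pilipczuk, Sankowski and Zych~\cite{LOPSZ}. In planar graphs they maintain a $(2+\eps)$-approximation in $\tilde O(\sqrt n\log D)$ time per update, and a $(4+\eps)$-approximation in $O(\log^6 n)$ time. Here $D$ is the \emph{stretch}, the ratio of the largest to the smallest distance. These algorithms follow the minimum spanning tree of the terminals, which can be almost twice as heavy as the optimum even in a star. Yet the static problem has an approximation scheme in planar graphs~\cite{BKM}. The first open question in~\cite{LOPSZ} asks whether ratio $1+\eps$ can be reached dynamically in planar graphs. Another asks whether the dependence on $D$ is necessary.

The obvious baseline is to rerun the static scheme, in $O(n\log n)$ time per update. That scheme builds a light subgraph around a constant-factor solution, so its whole structure depends on $S$. We take a different route, in which all the expensive work depends on $G$ alone.

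\subsection{Our results}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|c|}
\hline
\textbf{Setting} & \textbf{ratio} & \textbf{update time} & \textbf{preprocessing} & \textbf{source}\\
\hline
planar, incremental & $2+\eps$ & $\tilde O(\log^3 n\log D)$ & $\tilde O(n\log D)$ & \cite{LOPSZ}\\
planar, fully dynamic & $2+\eps$ & $\tilde O(\sqrt n\log D)$ & $\tilde O(n\log D)$ & \cite{LOPSZ}\\
planar, fully dynamic & $4+\eps$ & $O(\log^6 n)$ & $O(n\log^2 n)$ & \cite{LOPSZ}\\
\hline
minor-free, fully dynamic & $1+\eps$ & $O(\log^6 n)$ & $n^{O(1)}$ & Theorem~\ref{thm:main}\\
\hline
\end{tabular}
\caption{Steiner tree under terminal updates, for fixed $\eps$ and a fixed excluded minor. Update times are amortized.}
\label{tab}
\end{table}

We answer both questions for planar graphs, and more generally for all graphs that exclude a fixed minor (see Table~\ref{tab}). As in~\cite{LOPSZ}, the tree lives in the metric closure of $G$, so each of its edges stands for a shortest path. Let $\OPT(S)$ be the length of an optimal Steiner tree for $S$.

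\begin{theorem}\label{thm:main}
Fix $h$ and $\eps>0$. Let $G$ be a connected $K_h$-minor-free graph with $n$ vertices and positive real edge weights, and let $S$ be a set of vertices, initially empty. There is a deterministic data structure, built in polynomial time and using $\tilde O(n)$ space, that handles additions to and removals from $S$ in $O(\log^6 n)$ amortized time. It maintains a tree $T$ that spans $S$ and a number $w$ such that
\[
\mathrm{length}(T)\le w\le(1+\eps)\,\OPT(S).
\]
The number $w$ is available in constant time, and $T$ can be listed in $O(\log n)$ time per edge. The hidden constant factors depend on $h$ and $\eps$, but the exponents do not.
\end{theorem}

To our knowledge, no sublinear update time was known for ratio $1+\eps$ in planar graphs, even if terminals are only added. The price we pay is that the preprocessing is polynomial rather than near-linear, and that the constants grow very quickly as $\eps$ decreases.

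\paragraph{Range of graph classes.}
The only minor-closed class not covered by Theorem~\ref{thm:main} is the class of all graphs. There it is NP-hard to approximate the Steiner tree within a factor below $96/95$~\cite{CC}. Hence, unless $\mathrm P=\mathrm{NP}$, a minor-closed class admits a dynamic approximation scheme with polynomial preprocessing and update time if and only if it excludes some graph.

\paragraph{Query Steiner tree.}
Adding the vertices of a set $S$ and removing them again yields a $(1+\eps)$-approximate tree for $S$ in $O(|S|\log^6 n)$ amortized time. The corresponding result of~\cite{LOPSZ} for planar graphs has ratio $2+\eps$.

\subsection{Related results}

\paragraph{Online and dynamic Steiner tree.}
A constant ratio can be kept with few changes to the tree~\cite{GGK,GK}; these papers do not aim at fast updates. For points in Euclidean space of fixed dimension, Chan et al.~\cite{CGJWX} maintain an implicit $(1+\eps)$-approximate tree in polylogarithmic time, using the geometry of the space. Giliberti et al.~\cite{GHMY} consider a different model, with fixed terminals and changing edges, and get a constant ratio in general graphs with $\tilde O(n^{1/2+\zeta})$ update time for any fixed $\zeta>0$. Dynamic approximation schemes for independent set and dominating set in planar graphs are given in~\cite{KNPS}.

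\paragraph{Static approximation schemes.}
The planar scheme of~\cite{BKM} was extended to bounded genus in~\cite{BDT}. For minor-free graphs, Cohen-Addad~\cite{CA} gave a quasi-polynomial scheme, and Le~\cite{Le} recently gave a randomized scheme with running time $n^{O_h(1/\eps)}$. We do not use any of these algorithms.

\paragraph{Techniques.}
Several of our ingredients have earlier sources. Counting connected components scale by scale is used to estimate spanning and Steiner trees in~\cite{CS,CKT}, and trying all shifts is Baker's idea~\cite{Baker}. Lazy recomputation of a stable optimum is the method of Gupta and Peng~\cite{GP} for matchings. We rely on the shortcut partitions of Chang et al.~\cite{CCLMST}. Weak coloring numbers were applied to minor-free metrics by Bourneuf and Pilipczuk~\cite{BP}. Our rounding map follows the neighborhood covers of~\cite{GKS}, and Lemma~\ref{lem:sep} combines a variant of the closure argument of~\cite{Drange} with the separator method of Lipton and Tarjan~\cite{LT}. Section~\ref{sec:stretch} refines the stretch reduction in~\cite[Section~4.5.1]{LOPSZ}.

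\subsection{Organization of the paper}

Section~\ref{sec:prelim} lists the tools we cite, and Section~\ref{sec:overview} sketches the algorithm. In Section~\ref{sec:windows} we define the subproblems and relate them to the Steiner tree. In Section~\ref{sec:oracle} we build the oracle that solves them. Section~\ref{sec:dynamic} proves Theorem~\ref{thm:main}, and Section~\ref{sec:concl} closes with open questions.

\section{Preliminaries}\label{sec:prelim}

We write $V$ for the vertex set of $G$ and $d$ for the distance in $G$. A \emph{link} is an edge $xy$ of the metric closure of $G$, of length $d(x,y)$. The total length of a set $F$ of links is $d(F)$. We assume $n\ge2$ and $0<\eps\le1$, and $O(\cdot)$ hides factors that depend on $h$ and $\eps$. Arithmetic operations on weights, and rounded logarithms, take constant time.

Distances in unweighted graphs are measured in \emph{hops}. Consecutive vertices of a \emph{walk} are adjacent or equal. Recall that $K_h$-minor-free graphs have $O(n)$ edges.

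\paragraph{Steiner trees.}
A minimum spanning tree of $S$ in the metric closure has length at most $2\,\OPT(S)$. With a constant number of terminals, an optimal Steiner tree in a graph with $m$ edges can be found in $O(m\log m)$ time~\cite{DW,EMV}. Throughout the paper,
\[
k=2^{\lceil 1/\eps\rceil}.
\]

\begin{theorem}[Borchers and Du~\cite{BD}]\label{thm:bd}
For every terminal set $S$ in a connected weighted graph there is a family $\mathcal X$ of subsets of $S$, each of size at most $k$, such that the hypergraph $(S,\mathcal X)$ is connected and $\sum_{X\in\mathcal X}\OPT(X)\le(1+\eps)\OPT(S)$.
\end{theorem}

\paragraph{Minor-free graphs.}
The next statement is Theorem~1.2 of~\cite{CCLMST}, applied to each connected component with accuracy $a$ divided by its diameter. A component of diameter at most $a$ is a single part.

\begin{theorem}[Shortcut partitions~\cite{CCLMST}]\label{thm:shortcut}
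For every $h$ there is an integer $\sigma\ge1$ with the following property. Given a weighted $K_h$-minor-free graph and $a>0$, one can partition its vertices in deterministic polynomial time into parts that induce connected subgraphs of diameter at most $a$, so that any two vertices at distance at most $a$ lie in parts at most $\sigma$ hops apart in the graph obtained by contracting all parts.
\end{theorem}

Consider an unweighted graph with a linear order on its vertices. Let $\WR_R[x]$ be the set of vertices $y$ for which there is a walk from $x$ to $y$, of at most $R$ hops, whose smallest vertex is $y$. These vertices are \emph{weakly reachable} from $x$. Note that $x\in\WR_R[x]$.

\begin{theorem}[\cite{HOQRS,Dvorak}]\label{thm:wcol}
For all $h$ and $R$ there is an integer $\kappa(h,R)$ such that every $K_h$-minor-free graph has an order with $|\WR_R[x]|\le\kappa(h,R)$ for all $x$. Such an order can be found in polynomial time, with an exponent independent of $h$ and $R$.
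\end{theorem}

Reed and Wood~\cite{RW} find, in linear time, a set of $O(m^{2/3})$ vertices in an $m$-vertex $K_h$-minor-free graph whose removal leaves components with at most $2m/3$ vertices. Recursing until all components have at most $s$ vertices removes $O(m/s^{1/3})$ vertices in total. This gives the following.

\begin{theorem}[\cite{RW,LT}]\label{thm:rw}
For all $h$ and $\delta>0$ there is $s$ such that, given an $m$-vertex $K_h$-minor-free graph, one can find in $O(m\log m)$ time at most $\delta m$ vertices whose removal leaves components with at most $s$ vertices.
\end{theorem}

\paragraph{Dynamic minimum spanning forest.}

\begin{theorem}[\cite{HLT}]\label{thm:msf}
A minimum spanning forest of an $n$-vertex graph, initially without edges, can be maintained deterministically in $O(\log^4 n)$ amortized time per edge insertion or deletion, in near-linear space.
\end{theorem}

Each operation changes at most two edges of the forest, so we can also keep its weight and its adjacency lists. We store parallel edges in a search tree and pass only the lightest one to this algorithm.

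\section{Overview of our algorithm}\label{sec:overview}

\paragraph{Windows.}
Fix a large constant $L$. For every power of two $a$ we define a subproblem that is responsible for distances between $a$ and $2^La$. In it, terminals are rounded with precision $O(a)$, and those at distance at most $a$ are merged into \emph{clusters} for free. We may buy links, and we pay a penalty of order $2^La$ for each additional component that remains. Taking every $L$-th power of two gives one of $L$ \emph{shifts}. Solutions to the subproblems of one shift can be combined into a Steiner tree. On average over the shifts, their optimal values add up to about $\OPT(S)$.

There is also some slack. If $t_a$ is the number of clusters at scale $a$, then $\sum_a a(t_a-1)\le4\,\OPT(S)$, where the sum is over all shifts together. So an error of $\gamma a$ per cluster is negligible, provided that $\gamma$ does not depend on $L$.

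\paragraph{Laziness.}
One update changes the value of any solution at scale $a$ by $O(a)$. The number of distinct rounded terminals at this scale is $O(\OPT(S)/a+1)$. If there are $J$ scales, we can therefore leave a solution unchanged until a $\Theta(1/J)$ fraction of its rounded terminals has changed. This is fast, provided that a subproblem can be re-solved in time nearly linear in its number of rounded terminals.

\paragraph{The oracle.}
In the time available we cannot search $G$ for Steiner vertices. Instead, we assign a constant number of \emph{candidate links} to every vertex in advance. Any short tree with at most $k$ leaves can be replaced, with small additive error, by candidate links of its leaves. Each candidate link follows a walk of constantly many hops in a fixed minor of $G$. A query collects these walks and contracts the clusters, which again gives a minor of $G$. We then pay the penalty for a small number of its vertices, chosen so that the clusters fall into independent groups of constant size. Each group is solved exactly.

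\section{Windows of scales}\label{sec:windows}

Until Section~\ref{sec:stretch} we assume that all distances between distinct vertices lie in $[1,D]$. The constants $\sigma$, $\lambda$ and $c$ below depend only on $h$. The integer $L\ge1$ will be chosen in Section~\ref{sec:bounded}.

\subsection{Rounding the terminals}\label{sec:round}

Fix $a>0$. Apply Theorem~\ref{thm:shortcut} to the subgraph of $G$ formed by all vertices and the edges of weight at most $a$. Choose one vertex of each part as its \emph{center}, and let $[u]$ be the center of the part that contains $u$.

We define two unweighted graphs on the centers. In $Q^+$, two centers are adjacent if an edge of $G$ joins their parts. In its subgraph $Q$, this edge must have weight at most $a$. Both graphs are minors of $G$. Centers adjacent in $Q$ are at distance at most $3a$. Hence
\begin{equation}\label{eq:hops}
d(u,z)\le(3j+1)a\qquad\text{if $z$ is at most $j$ hops from $[u]$ in $Q$.}
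\end{equation}
Moreover, if $d(u,u')\le a$, then $[u]$ and $[u']$ are at most $\sigma$ hops apart in $Q$. Put
\[
\lambda=24\sigma+2,\qquad c=(3\sigma+1)\,\kappa(h,3\sigma).
\]

\begin{lemma}\label{lem:round}
In polynomial time we can compute a map $\varphi$ from $V$ to the centers, and a set $A(p)$ of centers for every center $p$, such that:
\begin{enumerate}
\item[(i)] $A(p)$ contains $p$, has at most $c$ elements, and induces a connected subgraph of $Q$;
\item[(ii)] $d(u,v)\le\lambda a/2$ for all $u\in V$ and $v\in A(\varphi(u))$;
\item[(iii)] if $d(u,u')\le a$, then $A(\varphi(u))$ and $A(\varphi(u'))$ intersect;
\item[(iv)] for every $u_0\in V$, the map $\varphi$ takes at most $c$ values on $\{u: d(u_0,u)\le a\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Order $Q$ by Theorem~\ref{thm:wcol} with $R=3\sigma$. Let $\varphi(u)$ be the smallest center at most $\sigma$ hops from $[u]$. For each $y\in\WR_{3\sigma}[p]$ fix a walk of at most $3\sigma$ hops from $p$ to $y$, and let $A(p)$ be the union of these walks. Then (i) is clear, and (ii) follows from~\eqref{eq:hops} with $j=4\sigma$.

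For (iii), the centers $\varphi(u)$ and $\varphi(u')$ are joined by a walk of at most $3\sigma$ hops. The smallest vertex of this walk is weakly reachable from both ends.

For (iv), walk from $[u_0]$ to $[u]$ and then to $\varphi(u)$, using at most $\sigma$ hops each time. All vertices of this walk are within $\sigma$ hops of $[u]$, so $\varphi(u)$ is the smallest of them. Thus $\varphi(u)\in\WR_{3\sigma}[[u_0]]$.
\end{proof}

\subsection{The window problem}

We keep $a$ fixed and define the \emph{penalty} $\beta=\lambda2^La$.

\begin{definition}
Let $N$ be a nonempty set of centers. Start from the sets $A(p)$, $p\in N$, and merge intersecting sets as long as possible. The resulting sets are the \emph{clusters} of $N$, and $t(N)$ is their number. For a set $F$ of links, contract every cluster in the graph $(V,F)$, and let $\comp(F,N)$ be the number of components that contain a cluster. Put
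\[
\val(F,N)=d(F)+\beta\,(\comp(F,N)-1),\qquad \opt(N)=\min_F\val(F,N).
\]
\end{definition}

\begin{lemma}\label{lem:stable}
Let $N,N'$ be nonempty sets of centers and $\Delta=|N\mathbin{\triangle}N'|$. Then $|t(N)-t(N')|\le c\Delta$ and $|\opt(N)-\opt(N')|\le\beta c\Delta$. Moreover, $|\val(F,N)-\val(F,N')|\le\beta c\Delta$ for every $F$.
\end{lemma}

\begin{proof}
Adding $p$ to $N$ merges the at most $c$ components that meet $A(p)$ into one component, which contains a cluster. Other components are unaffected, so $\comp(F,\cdot)$ changes by at most $c$. Now pass from $N$ to $N'$ through $N\cup N'$, one element at a time, and note that $t(N)=\comp(\emptyset,N)$.
\end{proof}

From now on, a \emph{scale} is a power of two in the interval $[2^{-L}/\lambda,\,2^LD]$. We add a subscript $a$ to the objects defined above when the scale is not clear. A \emph{shift} is the set of all scales whose exponents have a given residue modulo $L$. In every shift the smallest scale is below $1/\lambda$ and the largest is above $D$. There are $J=O(\log(2D))$ scales in total.

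For a nonempty terminal set $S$ we write $N_a=\varphi_a(S)$ and $\OPT=\OPT(S)$.

\begin{lemma}\label{lem:sizes}
If $a\ge\OPT$ then $|N_a|\le c$, and otherwise $|N_a|\le3c\,\OPT/a$. Moreover,
\[
\sum_a a\,(t_a(N_a)-1)\le4\,\OPT .
\]
\end{lemma}

\begin{proof}
If $a\ge\OPT$, all terminals are within distance $a$ of each other, and Lemma~\ref{lem:round}(iv) applies. Otherwise, cut a closed walk of length $2\,\OPT$ through all terminals into at most $3\,\OPT/a$ arcs of length at most $a$. Apply Lemma~\ref{lem:round}(iv) to the terminals of each arc.

By Lemma~\ref{lem:round}(iii), terminals at distance at most $a$ are rounded into the same cluster. So $t_a(N_a)-1$ is at most the number of links longer than $a$ in a minimum spanning tree of $S$. A link of length $\ell$ contributes at most $\sum_{a<\ell}a\le2\ell$ to the sum, and the tree has length at most $2\,\OPT$.
\end{proof}

\subsection{From Steiner trees to windows and back}

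We first show that the window problems are cheap in total.

\begin{lemma}\label{lem:split}
$\sum_a\opt_a(N_a)\le(L+3k\lambda)(1+\eps)\OPT$, where the sum is over all scales.
\end{lemma}

\begin{proof}
Take the family $\mathcal X$ of Theorem~\ref{thm:bd}. Fix a scale $a$ and build a set $F$ as follows. For every $X\in\mathcal X$ with $a\le\OPT(X)<2^La$, add an optimal tree for $X$ and the links $u\varphi_a(u)$ for $u\in X$. This costs at most $\OPT(X)+k\lambda a/2$ and connects $\varphi_a(X)$.

If $\OPT(X)<a$, then $\varphi_a(X)$ lies in one cluster, by Lemma~\ref{lem:round}(iii). Every cluster contains a rounded terminal, and $(S,\mathcal X)$ is connected. Hence $\comp_a(F,N_a)-1$ is at most $k$ times the number of sets $X$ with $\OPT(X)\ge2^La$.

Now sum over all scales the contribution of one set $X$, and write $x=\OPT(X)$. Its tree is bought for at most $L$ scales. Its extra links cost at most $\sum_{a\le x}k\lambda a/2\le k\lambda x$. Its penalties add up to at most $\sum_{2^La\le x}k\lambda2^La\le2k\lambda x$. The total is at most $(L+3k\lambda)x$.
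\end{proof}

Conversely, fix a shift, and suppose that we have an arbitrary set $F_a$ of links for each of its scales. For every such scale $a$ and every center $v$ at this scale, keep the terminals $u$ with $v\in A_a(\varphi_a(u))$ in a list, in any order. The \emph{assembly graph} of the shift has vertex set $V$ and, for each scale $a$ of the shift, the following edges.
\begin{enumerate}
\item The links of $F_a$, weighted by their lengths.
\item \emph{Attachments}: for each vertex $v$ that is an endpoint of a link of $F_a$ and has a nonempty list, an edge of weight $\lambda a/2$ from $v$ to the first terminal of the list.
\item \emph{List edges}: an edge of weight $\lambda a$ between any two consecutive terminals of a list.
\end{enumerate}
Loops are omitted. By Lemma~\ref{lem:round}(ii), the weight of every edge is at least the distance between its ends.

\begin{lemma}\label{lem:assemble}
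The set $S$ lies in one component of the assembly graph. A minimum spanning forest of this graph has weight at most
\[
\sum_{a\text{ in the shift}}\bigl(\val_a(F_a,N_a)+\lambda a|F_a|\bigr).
\]
\end{lemma}

\begin{proof}
We construct a subgraph that has the same components as the assembly graph. Start with all edges of the first two kinds. They weigh at most $\sum_a(d(F_a)+\lambda a|F_a|)$. Then process the list edges by increasing scale, and add an edge whenever it joins two different components. The smallest scale has no list edges, because $\lambda a<1$ there.

Suppose that scale $a$ has just been processed. Terminals that share a list at this scale are connected, and therefore so are all terminals rounded into one cluster. Every endpoint of a link of $F_a$ that lies in this cluster is attached to one of these terminals. So the terminals occupy at most $\comp_a(F_a,N_a)$ components.

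List edges join terminals. Hence the next scale $2^La$ adds at most $\comp_a(F_a,N_a)-1$ edges, each of weight $\lambda2^La=\beta_a$. Summing gives the bound. At the largest scale there is only one cluster, so $S$ ends up connected.
\end{proof}

\section{Window oracles}\label{sec:oracle}

In this section we fix a scale $a$ and build a data structure that solves the window problem for a query set $N$. We use the parameters
\[
q=2k(2k+1),\qquad \gamma=4k\lambda+3q\lambda+2,\qquad
r=k\beta+4k\lambda a,\qquad \rho=\sigma(2r/a+1)+2 .
\]
The numbers $q$ and $\gamma$ do not depend on $L$. The integer $\rho$ depends on $L$, but not on $a$ or $n$.

\subsection{Routes}

We first represent every short link by a short walk in $Q^+$ that stays close to a shortest path.

\begin{lemma}\label{lem:route}
For any centers $x,y$ with $d(x,y)\le r$, we can compute in polynomial time a walk $z_0,\dots,z_m$ in $Q^+$ with $2\le m\le\rho$, $z_0=z_1=x$ and $z_{m-1}=z_m=y$, such that
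\begin{equation}\label{eq:route}
d(x,z_i)+d(z_j,y)\le d(x,y)+\lambda a\qquad\text{for all }i\le j .
\end{equation}
\end{lemma}

\begin{proof}
Split a shortest path from $x$ to $y$ greedily into segments. If the next edge is longer than $a$, it forms a segment. Otherwise we take the longest subpath of length at most $a$. Two consecutive segments have total length more than $a$, so there are at most $2r/a+1$ segments.

Replace a segment from $u$ to $v$ by a walk from $[u]$ to $[v]$. For a long edge this is one hop in $Q^+$, and otherwise it is at most $\sigma$ hops in $Q$. Associate all vertices of this walk except the last with $u$, and associate the last vertex of the whole walk with $y$. Finally, repeat the first and the last vertex.

By~\eqref{eq:hops}, each $z_i$ is within $(3\sigma+1)a\le\lambda a/2$ of its associated vertex $p_i$. The vertices $p_i$ appear in order on the shortest path, so $d(x,p_i)+d(p_j,y)\le d(x,y)$ for $i\le j$. This gives~\eqref{eq:route}.
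\end{proof}

We fix one such walk for each pair and call it the \emph{route} of $xy$. The route of $yx$ is its reverse.

\subsection{Candidate links}

Order $Q^+$ by Theorem~\ref{thm:wcol} with $R=2k\rho$, and abbreviate $\WR_R$ to $\WR$. For a set $Y$ of at most $k$ centers, let $T_Y$ be a shortest tree of links that spans $Y$ and uses only centers. By the triangle inequality we may assume that its vertices outside $Y$ have degree at least three, so it has at most $2k$ links.

For a center $\ell$, the set $E(\ell)$ of \emph{candidate links} is the union of the trees $T_Y$ over all $Y$ such that
\[
|Y|\le k,\qquad d(T_Y)\le r,\qquad\text{and}\qquad Y\subseteq\WR[x]\text{ for some }x\in\WR[\ell].
\]
This set has constant size and can be computed in polynomial time. With each of its links we store the route, and the distances from both ends of the link to the centers on the route. For all centers together this takes $O(n)$ space.

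\begin{lemma}\label{lem:cand}
Let $T$ be a tree of links with $d(T)\le k\beta$ that has at most $k$ leaves, all of which are centers. Then the leaves can be connected by at most $q$ links from $\bigcup_{\ell\text{ leaf}}E(\ell)$, of total length at most $d(T)+4k\lambda a$.
\end{lemma}

\begin{proof}
Suppress the vertices of degree two, so that $T$ has at most $2k$ edges. Label each node $v$ of $T$ with the center $[v]$. Leaves are their own labels. Measured between labels, each edge becomes longer by at most $2a$, and so has length at most $r$.

Subdivide each edge $e$ into a path labelled by the route between the labels of its ends. The resulting tree $\widehat T$ has at most $R$ edges, and the labels along any of its paths form a walk in $Q^+$. On the path that replaces $e$, choose an inner node $m_e$ with the smallest label on this path. Such a node exists because routes repeat their ends.

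Call $m_e$ \emph{exposed} if, for some leaf $\ell$, no node on the path from $\ell$ to $m_e$ has a smaller label than $m_e$. The label of $m_e$ then belongs to $\WR[\ell]$. If $e$ is incident to a leaf, then $m_e$ is exposed from that leaf.

Cut $\widehat T$ at all exposed nodes, keeping a copy of the node on both sides. We get at most $2k+1$ pieces. Call the leaves of a piece its \emph{boundary}. There are at most $k$ of them, as the piece is a subtree of $\widehat T$. We claim that the set $Y$ of labels of the boundary satisfies $Y\subseteq\WR[x]$ for some leaf $\ell$ of $T$ and some $x\in\WR[\ell]$.

If the piece contains a leaf $\ell$ of $T$, it is the path from $\ell$ to the node $m_e$ of the incident edge, and we take $x=\ell$. Otherwise its boundary consists of exposed nodes. Let $u$ be a boundary node with the largest label, let $x$ be this label, and let $\ell$ be a leaf from which $u$ is exposed. Let $v$ be another boundary node, with label $y$. We show that no label on the path $P$ from $u$ to $v$ is smaller than $y$, which gives $y\in\WR[x]$.

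The path $P$ consists of a part of the route that contains $u$, some whole routes, and a part of the route that contains $v$. The labels on the first and the last part are at least $x$ and $y$, respectively. So if the smallest label on $P$ is below $y$, it is attained at the node $m_e$ of a whole route. This node is not exposed, as it lies inside the piece. However, the path from $\ell$ to $m_e$ is contained in the union of $P$ and the path from $\ell$ to $u$, and all labels on the latter are at least $x\ge y$. So $m_e$ is exposed, a contradiction. The claim follows.

Each piece gives a connected set of links on centers that spans its set $Y$. An uncut edge of $T$ contributes the link between the labels of its ends. A cut edge $e$ contributes to each of its two pieces the link from the label of one end to the label of $m_e$. By~\eqref{eq:route}, cutting an edge adds at most $\lambda a$ to the length. Summing over the pieces,
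\[
\sum d(T_Y)\le d(T)+2k(2a+\lambda a)\le d(T)+4k\lambda a\le r .
\]
In particular, every $T_Y$ consists of candidate links of a leaf of $T$. Adjacent pieces share a boundary label, so the union of the trees $T_Y$ connects the leaves. It has at most $2k(2k+1)=q$ links.
\end{proof}

\subsection{Separating the clusters}

The next lemma concerns unweighted graphs. The point is that the number of removed vertices is small compared with the number of \emph{marked} vertices, which may be far smaller than the size of the graph.

\begin{lemma}\label{lem:sep}
For all $h$, $R'$ and $\delta>0$ there is $M$ with the following property. Given a $K_h$-minor-free graph $B$ with $m$ vertices, $t$ of which are marked, we can find in $O(m\log m)$ time a set $Z$ of at most $\delta t$ vertices and a partition of the marked vertices outside $Z$ into groups of size at most $M$, such that vertices of different groups are more than $R'$ hops apart in $B-Z$.
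\end{lemma}

\begin{proof}
We first remove the vertices that are close to many marked vertices. Let $\kappa=\kappa(h,R')$, and define $M_0=1$ and $M_i=\kappa M_{i-1}+\lceil2\kappa/\delta\rceil$. Initially all vertices are alive. We set $\Lambda_0(v)=\{v\}$ if $v$ is marked, and $\Lambda_0(v)=\emptyset$ otherwise.

In round $i=1,\dots,R'$, every alive vertex $v$ computes $\Lambda_i(v)$ as the union of $\Lambda_{i-1}(v)$ and the sets $\Lambda_{i-1}(u)$ of its alive neighbors $u$. Then all vertices with $|\Lambda_i(v)|>M_i$ die. Each round takes linear time. Let $Z_1$ be the set of vertices that die in some round.

To bound $|Z_1|$, consider an order of $B$ from Theorem~\ref{thm:wcol}; the algorithm does not need it. Let $v$ die in round $i$, and let $x\in\Lambda_i(v)$. There is a walk $x=v_0,\dots,v_i=v$ such that, for each $j<i$, we have $x\in\Lambda_j(v_j)$ and $v_j$ is alive after round $j$. The smallest vertex $y$ of this walk belongs to both $\WR_{R'}[x]$ and $\WR_{R'}[v]$.

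Suppose that $y\ne v$. The sets $\Lambda_j(y)$ grow with $j$. So $x\in\Lambda_j(y)$ for the largest $j<i$ such that $y$ is alive after round $j$, and this set has at most $M_{i-1}$ elements. As there are at most $\kappa$ choices of $y$, this case covers at most $\kappa M_{i-1}$ vertices $x$.

Therefore $v\in\WR_{R'}[x]$ for more than $2\kappa/\delta$ marked vertices $x$. There are at most $\kappa t$ such pairs $(v,x)$ in total, so $|Z_1|\le\delta t/2$.

Write $M'=M_{R'}$ and $\Lambda=\Lambda_{R'}$. For $v\notin Z_1$, the set $\Lambda(v)$ has at most $M'$ elements and contains every marked vertex within $R'$ hops of $v$ in $B-Z_1$. Run a breadth-first search of depth $R'$ in $B-Z_1$ from each marked vertex outside $Z_1$. This takes linear time, since every vertex is visited at most $M'$ times. For each pair of marked vertices that find each other, fix a connecting path of at most $R'$ hops. Let $B'$ be the union of these paths and the marked vertices outside $Z_1$. It has at most $tM'(R'+1)$ vertices.

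By Theorem~\ref{thm:rw}, we can find a set $U$ of at most $\delta t/(2M')$ vertices such that the components of $B'-U$ have at most $M$ vertices, for a suitable constant $M$. Put $Z=Z_1\cup\bigcup_{v\in U}\Lambda(v)$. Then $|Z|\le\delta t$, and $Z$ contains all marked vertices of $U$. Group the marked vertices outside $Z$ by their components in $B'-U$.

Suppose that two of them are at most $R'$ hops apart in $B-Z$. Then we have fixed a path between them. This path avoids $U$, as otherwise its ends would belong to $Z$. So they are in the same group.
\end{proof}

\subsection{Answering a query}

\begin{theorem}\label{thm:oracle}
After polynomial preprocessing, and using $O(n)$ space, we can answer the following query in $O(|N|\log n)$ time. Given a nonempty set $N$ of centers, return a set $F$ of $O(|N|)$ links, together with their lengths, such that
\[
\val(F,N)+\lambda a|F|\le(1+\eps)\,\opt(N)+\gamma a\,(t(N)-1).
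\]
\end{theorem}

\begin{proof}
Compute the clusters and let $t=t(N)$. If $t=1$, return $\emptyset$. Otherwise fix an arbitrary cluster $C_0$.

\medskip\noindent\emph{The algorithm.}
Let $E$ be the union of the sets $E(x)$ over all centers $x$ that lie in clusters. Take the subgraph of $Q^+$ formed by the routes of the links of $E$ and by precomputed spanning trees of the sets $A(p)$, $p\in N$. Every cluster is connected in this subgraph. Contract each cluster to a marked vertex, and call the result $B$. This graph has size $O(|N|)$ and is a minor of $G$. Where no confusion arises, we identify a center with its image in $B$.

Apply Lemma~\ref{lem:sep} to $B$ with $R'=2q\rho$ and $\delta=a/\beta$. Add $C_0$ to $Z$, and remove it from its group if it had one. A center is \emph{blocked} if its image belongs to $Z$. A link of $E$ is \emph{clean} if no center on its route is blocked.

For group $j$, let $V_j$ be the set of vertices at most $q\rho$ hops from the group in $B-Z$. These sets are pairwise disjoint. Define a graph $B_j$ on $V_j$ and a new vertex $o$, with the following edges.
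\begin{itemize}
\item Every clean link $xy$ with both ends in $V_j$, with weight $d(x,y)+\lambda a$.
\item For every link $xy\in E$ that is not clean, and each of its ends $x$ that lies in $V_j$, an \emph{exit edge} $xo$ of weight $d(x,z)+\lambda a$. Here $z$ is the first blocked center on the route from $x$ to $y$. This edge represents the link $xz$.
\item For every cluster of the group, a \emph{penalty edge} of weight $\beta$ to $o$.
\end{itemize}
In each $B_j$ compute an optimal Steiner tree that connects the group and $o$. Return the set $F$ of links represented by the clean links and the exit edges of these trees.

The graphs $B_j$ have total size $O(|N|)$, and each has a constant number of terminals. So the query takes $O(|N|\log n)$ time.

\medskip\noindent\emph{The value of the output.}
Let $W$ be the total weight of the computed trees, and let $b$ be the number of penalty edges in them. After the clusters are contracted, $F$ connects each cluster to an element of $Z$ or to a cluster whose penalty edge is used. Hence $\comp(F,N)\le|Z|+b$. Since $|Z|-1\le\delta t$, we get
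\begin{equation}\label{eq:output}
\val(F,N)+\lambda a|F|\le W+\beta(|Z|-1)\le W+at\le W+2a(t-1).
\end{equation}
It remains to bound $W$. We construct a good reference solution and distribute it among the graphs $B_j$.

\medskip\noindent\emph{A reference solution.}
Take the metric closure of $G$, contract each cluster, and join $C_0$ to every other cluster by a penalty edge of weight $\beta$. An optimal Steiner tree for the clusters in this graph has weight exactly $\opt(N)$. Apply Theorem~\ref{thm:bd} to it, take an optimal tree for each set of the family, and split these trees at those inner vertices that are clusters.

We obtain a collection of trees that connects all clusters and has weight at most $(1+\eps)\opt(N)$. Each member is either a penalty edge, or a tree of links with at most $k$ leaves, which are centers lying in distinct clusters. If a tree of links is longer than $k\beta$, replace it by the penalty edges of its leaves. Then discard redundant members, so that at most $t-1$ remain.

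Finally, replace each tree of links by the connected set given by Lemma~\ref{lem:cand}, which we call a \emph{gadget}. A gadget consists of at most $q$ links of $E$. The gadgets and penalty edges have total weight at most
\begin{equation}\label{eq:ref}
(1+\eps)\opt(N)+4k\lambda a(t-1).
\end{equation}
Every cluster has a walk to $C_0$ along them that passes from one member to another only at clusters.

\medskip\noindent\emph{Distributing the reference solution.}
View a gadget as a graph on vertices of $B$. Delete its vertices that lie in $Z$ and its links that are not clean. Call the remaining components \emph{fragments}; a fragment may be a single vertex. Any two vertices of a fragment are at most $q\rho$ hops apart in $B-Z$. So if a fragment contains a cluster, then all its clusters belong to one group $j$, and all its vertices belong to $V_j$.

We assign to $B_j$ each such fragment, together with the exit edges at its vertices that correspond to deleted links of its gadget. We also assign to $B_j$ the penalty edges that the reference solution uses for clusters of group $j$.

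These edges connect every cluster $C$ of group $j$ to $o$. Indeed, follow the walk from $C$ to $C_0$ until it first uses a penalty edge or a link that is not clean. This must happen, because $C_0\in Z$. Up to that point the walk runs through fragments in which consecutive ones share a cluster, so all of them are assigned to $B_j$. The edge at which we stop gives a penalty edge or an exit edge assigned to $B_j$.

A clean link weighs $\lambda a$ more in $B_j$ than in the reference solution. Any other link $xy$ gives at most two exit edges. They lead to the first and the last blocked center of its route, so by~\eqref{eq:route} they weigh at most $d(x,y)+3\lambda a$ together. There are at most $q(t-1)$ links in all gadgets. With~\eqref{eq:ref}, this gives
\[
W\le(1+\eps)\opt(N)+(4k\lambda+3q\lambda)\,a(t-1).
\]
The theorem now follows from~\eqref{eq:output} and the definition of $\gamma$.
\end{proof}

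\section{Polylogarithmic time dynamic algorithm}\label{sec:dynamic}

We first combine the two previous sections into an algorithm whose running time depends on the stretch, and then remove this dependence.

\subsection{Graphs of bounded stretch}\label{sec:bounded}

We can now fix the remaining parameters:
\[
L=\left\lceil\frac{3k\lambda+4\gamma+1}{\eps}\right\rceil,\qquad
\theta=(3\lambda2^L+\gamma)\,c,\qquad
\tau=\frac1{6\theta cJ}.
\]
Recall that $J$ is the number of scales. The choice of $L$ is legitimate because $k$, $\lambda$ and $\gamma$ do not depend on it.

In the preprocessing we build the oracle of Theorem~\ref{thm:oracle} for every scale. For each scale $a$ we maintain the set $N_a$, using a counter for each center. We also keep a \emph{snapshot} $\tN_a$ and a set $F_a$ of links, both initially empty. For each shift we maintain the assembly graph and its minimum spanning forest. When a terminal $u$ is added or removed, we do the following for every scale $a$.
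\begin{enumerate}
\item Update $N_a$. Append $u$ to, or remove it from, the lists of the centers in $A_a(\varphi_a(u))$. This changes $O(1)$ list edges and attachments.
\item If more than $\tau|\tN_a|$ updates have occurred since the last snapshot, set $\tN_a:=N_a$. Replace $F_a$ by the answer of the oracle for $\tN_a$, or by $\emptyset$ if $\tN_a$ is empty. Update the links and attachments in the assembly graph.
\end{enumerate}
We report as $w$ the weight of the lightest of the $L$ forests, and as $T$ its component that contains $S$. By Lemma~\ref{lem:assemble} this component exists, and its length is at most $w$. If $|S|\le1$ we report the trivial tree.

\begin{lemma}\label{lem:apx}
After every update, $w\le(1+\eps)^3\OPT$.
\end{lemma}

\begin{proof}
Assume $|S|\ge2$, and let $\Delta_a=|N_a\mathbin{\triangle}\tN_a|$. An update changes $N_a$ by at most one element, so $\Delta_a\le\tau|\tN_a|$. In particular $\tN_a$ is nonempty. As $\tau\le1/2$, we also have $|\tN_a|\le2|N_a|$, and hence $\Delta_a\le2\tau|N_a|$.

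We use Lemma~\ref{lem:stable} to pass from $N_a$ to $\tN_a$, then Theorem~\ref{thm:oracle}, and then Lemma~\ref{lem:stable} again:
\begin{align*}
\val_a(F_a,N_a)+\lambda a|F_a|
&\le(1+\eps)\opt_a(\tN_a)+\gamma a\,(t_a(\tN_a)-1)+\beta_ac\Delta_a\\
&\le(1+\eps)\opt_a(N_a)+\gamma a\,(t_a(N_a)-1)+\theta a\Delta_a .
\end{align*}
We bound the last term with Lemma~\ref{lem:sizes}. If $a\ge\OPT$, then $\Delta_a\le2\tau c<1$, so $\Delta_a=0$. Otherwise $\theta a\Delta_a\le6\theta c\tau\,\OPT=\OPT/J$.

Now sum over all scales. By Lemmas~\ref{lem:assemble}, \ref{lem:split} and~\ref{lem:sizes}, the $L$ forests together weigh at most
\[
\bigl((1+\eps)^2(L+3k\lambda)+4\gamma+1\bigr)\OPT\le(1+\eps)^3L\cdot\OPT .
\]
The lightest one weighs at most a $1/L$ fraction of this.
\end{proof}

\begin{theorem}\label{thm:bounded}
Let $G$ be a connected $K_h$-minor-free graph of stretch at most $D$. After preprocessing in $n^{O(1)}\log(2D)$ time, and using $n\log^{O(1)}(nD)$ space, we can maintain a tree $T$ spanning $S$ and a number $w$ with $d(T)\le w\le(1+\eps)^3\OPT(S)$, in $O(\log^6(nD))$ amortized time per update. The tree can be listed in time linear in its size.
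\end{theorem}

\begin{proof}
Only the running time is left to check. Suppose that a snapshot at scale $a$ is taken $j$ updates after the previous one. The old snapshot has fewer than $j/\tau$ elements, so the new one has fewer than $j/\tau+j$. Since $1/\tau=O(J)$, the oracle takes $O(jJ\log n)$ time, and $O(jJ)$ edges of the assembly graph change.

Summing over the $J$ scales, an update causes $O(J^2)$ edge changes in the amortized sense. By Theorem~\ref{thm:msf}, each takes $O(\log^4(nD))$ amortized time, including the handling of parallel edges. This dominates the time spent in the oracles. To list $T$, we search the lightest forest from any terminal.
\end{proof}

Each of the $L$ forests is maintained explicitly, with $O(J^2)$ amortized edge changes per update. If one wants a single explicit forest, one can keep only a uniformly random shift. The proof of Lemma~\ref{lem:apx} then bounds its expected weight after each update of any fixed sequence.

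\subsection{Removing the dependence on the stretch}\label{sec:stretch}

As in~\cite{LOPSZ}, we run separate copies of the algorithm on ranges of weights of polynomial width. To avoid visiting all ranges, we observe that a copy with only one terminal need not be kept up to date. Then each update concerns at most three copies.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P=\lceil n^2/\eps\rceil$. For an integer $j$, a \emph{$j$-component} is a component of the graph formed by $V$ and the edges of weight at most $P^j$. For every $j$ and every $(j+1)$-component that contains at least two $(j-2)$-components, we create an \emph{instance of level $j$}. It is obtained from this component, with its edges of weight at most $P^{j+1}$, by contracting the $(j-2)$-components. A vertex of the instance is a terminal if it contains a terminal of $S$.

Each instance is a connected minor of $G$ of stretch at most $nP^3$. Each edge of $G$ occurs in at most three instances, so their total size is $O(n)$. We build the structure of Theorem~\ref{thm:bounded} for each of them. We keep the invariant that the structure holds the terminals of its instance if there are at least two, and holds the empty set otherwise.

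\medskip\noindent\emph{Updates.}
Suppose that $u$ is added or removed. If there is no other terminal, no structure changes. Otherwise let $i$ be the smallest integer such that the $i$-component of $u$ contains another terminal $u'$. Consider an instance of level $j$ that contains $u$. If $j-2\ge i$, its terminal set does not change. If $j+1<i$, it has at most one terminal both before and after the update. So only the levels $j\in\{i-1,i,i+1\}$ need attention.

At each of these levels, $u$ and $u'$ lie in different vertices of one instance. On addition we insert the vertex of $u$, and also that of $u'$ if the structure was empty. On removal we delete the vertex of $u$, and also that of $u'$ if it is the only one left. This makes at most six updates, each of amortized cost $O(\log^6 n)$.

The components of all levels form a laminar family of $O(n)$ distinct sets. Order $V$ so that each of them is an interval, and keep $S$ in a search tree. We can take $u'$ to be the predecessor or the successor of $u$. The smallest level at which two vertices share a component is found by a lowest common ancestor query in the laminar family. Instances and their vertices are located by binary search. All this takes $O(\log n)$ time.

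\medskip\noindent\emph{The reported tree.}
Let $|S|\ge2$, and let $j$ be the smallest integer such that $S$ lies in one $j$-component. It is determined by the first and the last terminal. We have
\[
P^{j-1}<\OPT(S)\le nP^j\le P^{j+1}.
\]
Hence $S$ lies in one instance of level $j$, which has at least two terminals. An optimal tree in $G$ uses only edges of weight at most $P^{j+1}$, so the optimum of this instance is at most $\OPT(S)$. Its structure holds a tree $T'$ and a number $w'\le(1+\eps)^3\OPT(S)$.

Fix a representative in every $(j-2)$-component. We obtain $T$ by replacing each vertex of $T'$ with its representative, and joining each terminal to the representative of its component. The tree $T$ has fewer than $n$ links, and can be listed in $O(\log n)$ time per link.

A shortest path in the instance lifts to a path in $G$ with fewer than $n$ additional edges, each of weight at most $P^{j-2}$. So each link of $T'$ becomes longer by at most $nP^{j-2}$, and each new link has length at most $nP^{j-2}$. We report $w=w'+n^2P^{j-2}$. Since $n^2P^{j-2}\le\eps P^{j-1}$, we have
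\[
d(T)\le w\le\bigl((1+\eps)^3+\eps\bigr)\OPT(S)\le(1+8\eps)\OPT(S).
\]
Running the algorithm with $\eps/8$ in place of $\eps$ completes the proof.
\end{proof}

\section{Conclusions}\label{sec:concl}

In a fixed planar or minor-free graph, a Steiner tree can be kept arbitrarily close to optimal in polylogarithmic time per terminal update, whatever the edge weights. Several questions remain.
\begin{enumerate}
\item Can the preprocessing be made near-linear? With our approach, this would require computing the shortcut partitions and the candidate links in near-linear time.
\item Our constants are very large, because of the bound $k=2^{\lceil1/\eps\rceil}$ and the rounds in Lemma~\ref{lem:sep}. Is an update time of $2^{\mathrm{poly}(1/\eps)}\log^{O(1)}n$ possible for planar graphs?
\item Can the update time be made polylogarithmic in the worst case?
\item Can ratio $1+\eps$ be maintained in $n^{o(1)}$ time when the edges of a planar graph change as well?
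\item Does Subset TSP have a dynamic approximation scheme in planar graphs?
\end{enumerate}

\end{document}
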